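\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}

\title{Preimages and forgeries in a chaos-based\\ deniable authentication scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The deniable authentication scheme of Xiao, Liao and Wong relies on a chaotic
hash that makes $p$ table swaps per letter and $r$ runs over the message. A
collision was known for $p=r=1$, and larger values were recommended as the
remedy. Here the hash is inverted in deterministic polynomial time. For byte
tables the attack covers every digest, every $p\le255$ other than $128$ and
every $r\le 65536$, and the preimage can contain any chosen ASCII text.
Chosen-prefix collisions are obtained for every $p\le255$ and all $r$ at once.
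The scheme is then shown to be forgeable even with an ideal key agreement,
one-time keys and a digest that the attacker cannot alter.
\end{abstract}

\section{Introduction}

Baptista's ergodic cipher \cite{Baptista} has given rise to many chaos-based
designs. Wong added a dynamic look-up table to it \cite{Wong02} and later used
the final table as a hash value \cite{Wong03}. Xiao, Liao and Wong combined this
algorithm with a Chebyshev key agreement to obtain deniable authentication
\cite{Xiao}. Alvarez \cite{Alvarez} showed that their scheme is insecure,
drawing on the attacks of \cite{AMRP,Bergamo}. His forgery depends on the weak
key agreement. Against the attacks on the encryption-hash algorithm he
prescribed fresh session keys and the choice $p>1$, $r>1$. In this paper it is
proved that these measures do not protect the hash, and that the scheme remains
forgeable when they are all adopted and the key agreement is repaired as well.

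\section{The scheme}

A sender $\mathcal S$ wants to convince a receiver $\mathcal R$ that a message
comes from $\mathcal S$, without giving $\mathcal R$ evidence for third parties.
An attacker $\mathcal M$ on the channel must be unable to make $\mathcal R$
accept any other message.

\subsection{Encryption-hash}

The algorithm is taken as described in \cite{AMRP,Alvarez}. The key selects an
orbit of the logistic map. Part of the unit interval is cut into $s$
subintervals, called \emph{positions}, and a table assigns one letter to each.
To encrypt a letter, the orbit is continued until it visits the position of that
letter, and the number of iterations is output. The table is then updated. The
design has $s=256$. Here $s\ge64$ is any power of two.

Letters and positions are both identified with $\Z_s$. A \emph{table} is a
permutation $X$ of $\Z_s$, where $X(c)$ is the position of the letter $c$. The
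initial table is $\id$, and a counter $i\in\Z_s$ starts at $0$. For $v\in\Z_s$
and $d=v+1$, the \emph{move} $\sigma(i,v)$ is the permutation of positions
obtained by performing the swaps
\[
 (i+kd,\ i+kd+v),\qquad k=0,1,\dots,p-1,
\]
in this order. In particular $\sigma(i,0)=\id$. Reading the letter $c$ replaces
$X$ by $\sigma(i,X(c))X$ and $i$ by $i+1$.

Let $F_m(X)$ be the table reached from $X$, at counter $0$, by reading the word
$m$. The message is read $r$ times in all, and the last table is the digest. If
$s$ divides the length $|m|$, the digest is therefore
\[
 H_{p,r}(m)=F_m^{\,r}(\id),
\]
whether or not the counter is reset between runs. All the messages constructed
below have such lengths. The ciphertext is the list of counts of the first run,
and the parameters $p$ and $r$ are taken to be known.

\subsection{Session key agreement}

Let $T_n$ be the Chebyshev polynomial of degree $n$ and let $x\in[-1,1]$ be
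public. The parties choose secret degrees $n_1,n_2$ and exchange $T_{n_1}(x)$
and $T_{n_2}(x)$. Both can then compute the key $T_{n_1n_2}(x)$. No property of
this step is used in what follows.

\subsection{Deniable authentication protocol}

$\mathcal S$ transmits the encryption of $m$ under the session key, together
with the digest of $m$. $\mathcal R$ decrypts, recomputes the digest, and
accepts if the two digests are equal.

\section{Analysis of the scheme}

The hash is analyzed first, then the protocol, and finally the cost of the
attacks.

\subsection{Security analysis of the hash}

The closest earlier results are the following.
\begin{itemize}
\item Alvarez, Montoya, Romera and Pastor \cite{AMRP} observed that the table
does not depend on the key, that a plaintext can be chosen to visit any
prescribed positions, and that position $0$ causes no update. They used this to
recover the keystream when a key is reused. They also exhibited a collision for
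$p=r=1$ and $s=16$, and advised taking $p>1$ and $r>1$.
\item Bergamo, D'Arco, De Santis and Kocarev \cite{Bergamo} broke the Chebyshev
key agreement, and Cheong and Koshiba \cite{CK} extended the attack to general
precision. These attacks do not concern the hash.
\item Generic attacks on hashes that read the message twice \cite{ABDK} take
time exponential in the bit size of the state. Fixed points of a state updated
by swaps were used against RC4-Hash in \cite{IP}.
\end{itemize}
Modified ciphers were proposed in \cite{WMLL,XLW06}; they are different
algorithms and are not studied here. To our knowledge, no efficient preimage
attack on $H_{p,r}$ has been given for $r>1$. The difficulty is that each run
reads the same message from a different table, and that table itself depends on
the whole message.

\begin{theorem}[Preimages]\label{thm:pre}
Suppose that $s/2$ does not divide $p$ and that $1\le r\le2^{s/16}$. Let $\tau$
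be any table, required to be an even permutation if $p$ is even. Let $\mu$ be
any word from which at least $s/4$ letters are absent. Then a message $m$ that
contains $\mu$ as a contiguous subword and satisfies
\[
 H_{p,r}(m)=\tau,\qquad |m|\le|\mu|+O\bigl(rs^3\log^2(2r)\bigr),
\]
can be computed deterministically in time polynomial in $s,p,r$ and $|\mu|$.
\end{theorem}

For even $p$ every move is even, and hence so is every digest. The theorem thus
inverts \emph{every} value of the hash, and it also yields second preimages. Its
conclusion fails whenever $s/2$ divides $p$, as is shown after
Lemma~\ref{lem:odd}.

\begin{theorem}[Chosen-prefix collisions]\label{thm:col}
Let $1\le p<s$. For every word $\mu$, a word $\omega$ can be computed
deterministically in polynomial time such that $s$ divides $|\mu\omega|$ and
$F_{\mu\omega}(\id)=\id$. Hence $H_{p,r}(\mu\omega)=\id$ for all $r\ge1$. The
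length of $\omega$ is $O(s^3)$ if $p\ne s/2$, and at most $|\mu|s^3+s$ if
$p=s/2$.
\end{theorem}

The plan for Theorem~\ref{thm:pre} is to fix in advance the tables at which the
$r$ runs will start, and to build one word that carries each of them to the
next. A few letters record in each table which run it belongs to. Commutators
then make it possible to act on one run without disturbing the others.

Two elementary facts are used throughout. First, reading the letter at position
$0$ changes only the counter. This is called \emph{waiting}. Second, if two
tables agree on all the letters of a word $\omega$, then $\omega$ applies the
same moves to both, by induction on its length. In particular,
\begin{equation}\label{eq:local}
 F_\omega(X\lambda)=F_\omega(X)\lambda
 \quad\text{if the permutation $\lambda$ fixes every letter of $\omega$.}
\end{equation}
Unless stated otherwise, words start at counter $0$ and are padded by waiting so
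that they end at counter $0$. Let $h$ be the largest power of two dividing $p$.

\begin{lemma}\label{lem:odd}
Let $v$ be odd and let $n$ be the additive order of $d=v+1$ in $\Z_s$. Let $W$
be the set of residues modulo $n$ that occur an odd number of times among
$0,\dots,p-1$. Then $\sigma(i,v)$ is the product of the disjoint transpositions
$(i+kd,\,i+kd+v)$, $k\in W$. Moreover:
\begin{enumerate}
\item[(a)] if $2n\nmid p$, then $W$ contains $0$ or $-1$;
\item[(b)] if $n=2h$, then $W$ consists of $h$ consecutive residues;
\item[(c)] if $v\equiv3\pmod4$, then $\sigma(i,v)$ moves only positions
congruent to $i$ or $i-1$ modulo $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points $i+kd$ have the parity of $i$, and the points $i+kd+v$ have the other
parity. So two of the swaps are equal if their indices agree modulo $n$, and are
disjoint otherwise. Write $p=qn+f$ with $0\le f<n$. Then $W=\{0,\dots,f-1\}$ for
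even $q$, and $W=\{f,\dots,n-1\}$ for odd $q$. This gives (a) and (b). In (c),
$d$ is a multiple of $4$.
\end{proof}

Suppose that $s/2$ divides $p$. For odd $v$ the set $W$ is empty, unless $n=s/2$
and $W$ is everything. So such a move is trivial or exchanges the even positions
with the odd ones. A move with even $v$ preserves parity. Every digest therefore
preserves the partition of $\Z_s$ into even and odd elements, and the hash is
not onto the alternating group.

From now until the end of the proof of Theorem~\ref{thm:pre}, it is assumed that
$s/2\nmid p$, that is, $h\le s/4$. Put
\[
 u=\frac{s}{2h}-1,\qquad \Omega=\Z_s\setminus\{0,u\}.
\]
Then $u\equiv3\pmod4$ if $h\le s/8$, and $u=1$ if $h=s/4$. The letters at
positions $0$ and $u$ of a table are its \emph{control letters}.

\begin{lemma}\label{lem:diag}
Let $\gamma$ be an even permutation of $\Omega$ and let $a\ne a'$ be letters.
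There is a word over $\{a,a'\}$ that turns every table $X$ with $X(a)=0$ and
$X(a')=u$ into $\gamma X$. Its length is $O(s^3)$, and it is $O(s^2)$ if
$\gamma$ moves a bounded number of positions.
\end{lemma}

\begin{proof}
Since $u$ is odd, the position $ju$ can be given the \emph{number} $j\in\Z_s$.
Then $\Omega$ consists of the numbers $2,\dots,s-1$. Let $t_j$ swap the
positions numbered $j$ and $j+1$. The element $\delta=(u+1)u^{-1}$ has order
$2h$. By Lemma~\ref{lem:odd}(b), each of
\[
 U_j=\prod_{k=0}^{h-1}t_{j+k\delta},\qquad L_j=\prod_{k=0}^{h-1}t_{j-k\delta}
\]
equals $\sigma(i,u)$ for some $i$. It can be applied at the cost of $s$ letters,
by waiting for that counter and reading the letter at $u$. Call such a move
\emph{admissible} if neither $t_{-1}$ nor $t_1$ is among its factors. An
admissible move keeps $a,a'$ in the positions $\{0,u\}$, and exchanges them
exactly when $t_0$ is a factor. So a sequence of admissible moves is realized by
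the same word for all the tables in the statement. We first obtain, for
$2\le j\le s-3$, a 3-cycle on the numbers $\{j,j+1,j+2\}$.

Let $h\le s/8$, so that $4\mid\delta$. Take $(A,B)=(U_j,L_{j+1})$ or
$(A,B)=(L_j,U_{j+1})$. The indices in $A$ are congruent to $j$ modulo $4$, and
those in $B$ to $j+1$. So a factor $t_e$ of $A$ can meet a factor $t_{e'}$ of
$B$ only if $e'=e+1$. This requires $(k+k')\delta=0$ with $0\le k,k'<h$, which
forces $k=k'=0$. Hence
\begin{equation}\label{eq:three}
 (AB)^2=(t_jt_{j+1})^2,
\end{equation}
which is a 3-cycle of the required kind. It remains to check that one of the two
choices is admissible. A move with even indices always is. Let $j^*$ be the odd
member of $\{j,j+1\}$, so that $j^*\neq\pm1$. Its class modulo $4$ contains only
one of $\pm1$, and $U_{j^*}$ and $L_{j^*}$ have no common factor except
$t_{j^*}$. So one of these two moves is admissible.

Let $h=s/4$, so that $\delta=2$. Take $A=L_j$ and $B=U_{j+1}$. They move the
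arcs $[j-s/2+2,\,j+1]$ and $[j+1,\,j+s/2]$, which share only $j+1$, so
\eqref{eq:three} holds again. Both are admissible for even $j\in[2,s/2-2]$ and
for odd $j\in[s/2+1,s-3]$. Conjugating the 3-cycle with $j=s/2-2$ by the
admissible move $U_{s/2}$ gives a 3-cycle on $\{s/2-2,\,s/2-1,\,s/2+1\}$. Every
consecutive triple in $[2,s-1]$ lies in a connected union of at most three of
the triples just obtained. The 3-cycles on a connected system of triples
generate the alternating group of its union. So each consecutive 3-cycle is a
product of a bounded number of admissible moves.

In both cases a consecutive 3-cycle, or its inverse, costs $O(s)$ letters. Any
three points of $\Omega$ can be carried in turn to the numbers $2,3,4$ by $O(s)$
consecutive 3-cycles. By conjugation, an arbitrary 3-cycle costs $O(s^2)$
letters. Finally, an even permutation that moves $k$ points is a product of at
most $k$ 3-cycles.
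\end{proof}

The next lemma installs new control letters without reading certain forbidden
letters.

\begin{lemma}\label{lem:escape}
Let $T$ be a set of at most seven letters. From any table and any counter, there
is a word of length at most $3s$, with at most four distinct letters and none
from $T$, that ends at counter $0$ with both control letters outside $T$.
\end{lemma}

\begin{proof}
There are $s/8\ge8$ positions $w\equiv3\pmod8$. For each of them $w+1$ has order
$s/4$. They therefore share the same set $W$, which contains $0$ or $-1$.

If $0\in W$, repeat a letter outside $T$ until the counter is $0$. Choose $w$
holding a letter outside $T$ and read that letter. The factor $(0,w)$ brings it
to position $0$. If $0\notin W$, repeat a letter outside $T$ until the counter
is $1$. Choose $w$ so that the letters at $w$ and $-w$ are outside $T$, and read
the one at $w$. The factor with $k=-1$ is $(-w,0)$, so again a letter outside
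$T$ arrives at $0$. Waiting is now possible.

Put $z=u$ if $u\equiv3\pmod4$, and $z=u-w$ if $u=1$. The transposition $(z,z+w)$
joins $u$ to a position $u\pm w\equiv2\pmod4$. Choose $w$ anew, so that the
letters at $w$ and at this position are outside $T$. Wait for a counter
$i=z-k(w+1)$ with $k\in W$, and read the letter at $w$. A letter outside $T$
arrives at $u$. Position $0$ is not moved, by Lemma~\ref{lem:odd}(c), since
$i\equiv 2$ or $3\pmod4$. Then wait for counter $0$.

Each choice of $w$ is possible. The two positions involved lie in different
classes modulo $4$, so each letter of $T$ excludes at most one $w$.
\end{proof}

Put $\ell=\max(1,\lceil\log_2r\rceil)\le s/16$. A family of tables
$X_1,\dots,X_r$ is \emph{regular} if:
\begin{itemize}
\item all the tables have the same letter at $0$ and the same letter at $u$;
\item there are $\ell$ disjoint pairs of further letters, the \emph{labels},
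such that each pair occupies the same two positions in all the tables, in one
order or the other;
\item any two tables of the family differ in the order of some pair.
\end{itemize}
The control letters and the labels are the $2\ell+2$ \emph{marked} letters. The
unmarked letters occupy the same set $\Omega'$ of positions in every table. The
use of commutators to combine tests in the following proof is due to Barrington
\cite{Barrington}.

\begin{lemma}\label{lem:single}
Given a regular family, an index $j$ and an even permutation $\gamma$ of
$\Omega'$, there is a word of length $O(\ell^2s^3)$ that turns $X_j$ into
$\gamma X_j$ and leaves the other tables unchanged.
\end{lemma}

\begin{proof}
We need a counter $i$ and distinct positions $w,w',\alpha,\beta\in\Omega$ such
that the moves $\sigma=\sigma(i,w)$ and $\sigma'=\sigma(i,w')$ are different,
satisfy $\sigma^2=\sigma'^2=\id$, and both fix $0,u,w,w',\alpha,\beta$.
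\begin{itemize}
\item If $h\le s/8$, take $i=2$, $\alpha=4$, $\beta=8$ and any two positions
$w,w'\equiv3\pmod8$ other than $u$. By Lemma~\ref{lem:odd}, both moves fix the
classes $0$ and $3$ modulo $4$. They are nonempty products of disjoint
transpositions $(z,z+w)$, respectively $(z,z+w')$, with $z$ even, so they
differ.
\item If $h=s/4$, take $w=-3$, $w'=-1$, $\alpha=2$, $\beta=3$. Since $p$ is
even, $\sigma'=\id$. By Lemma~\ref{lem:odd}(b), $i$ can be chosen so that
$\sigma$ is the product of the $(z,z-3)$ with $z=8,10,\dots,s/2+6$.
\end{itemize}
Fix a position $z$ with $\sigma(z)\ne\sigma'(z)$.

\emph{Testing one pair.} Let $c$ be a label, and suppose first that its pair
occupies $\{w,w'\}$. Let $M$ be the word that waits for counter $i$, reads $c$
and waits for counter $0$. It applies $\sigma$ to the tables with $c$ at $w$ and
$\sigma'$ to those with $c$ at $w'$. Read $M$, apply the 3-cycle
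$(z,\alpha,\beta)$ by Lemma~\ref{lem:diag}, and read $M$ again. Neither $c$ nor
the control letters are displaced between these stages. The two kinds of tables
thus receive $(\sigma(z),\alpha,\beta)$ and $(\sigma'(z),\alpha,\beta)$
respectively. Now apply the inverse of the second of these 3-cycles to all the
tables. The net effect is trivial when $c$ is at $w'$. When $c$ is at $w$, it is
the 3-cycle
\[
 \gamma_0=(\sigma(z),\sigma'(z),\beta),
\]
which fixes $0,u,w,w'$.

In general, let the pair of $c$ occupy $\{g,g'\}$ and let $\gamma_1$ be any
3-cycle of $\Omega'$. Choose an even permutation $\theta$ of $\Omega$, moving at
most twelve points, with $\theta(g)=w$, $\theta(g')=w'$ and
$\theta\gamma_1\theta^{-1}=\gamma_0$. Apply $\theta$, then the word just built,
then $\theta^{-1}$. This uses $O(s^2)$ letters. It applies $\gamma_1$ to the
tables with $c$ at $g$ and does nothing to the others.

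\emph{Testing all pairs.} We claim that for any $k$ pairs, any 3-cycle of
$\Omega'$ can be applied to exactly those tables that agree with $X_j$ on these
pairs, using $O(k^2s^2)$ letters. The case $k=1$ has just been proved. Two
3-cycles with one common point have a 3-cycle as their commutator. As
$|\Omega'|\ge5$, every 3-cycle of $\Omega'$ can therefore be written as
$\rho_1\rho_2\rho_1^{-1}\rho_2^{-1}$ with 3-cycles $\rho_1,\rho_2$ of $\Omega'$.
Apply $\rho_1^{\pm1}$ conditionally on half of the pairs, and $\rho_2^{\pm1}$
conditionally on the other half. These operations fix the marked letters, so
they do not disturb later tests. If either condition fails, the factors cancel.
Doubling $k$ multiplies the length by at most four, which proves the claim.

For $k=\ell$ only $X_j$ is affected, and $\gamma$ is a product of at most $s$
3-cycles of $\Omega'$.
\end{proof}

\begin{lemma}\label{lem:transfer}
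Let $(X_j)$ and $(Y_j)$ be regular families. Suppose that the permutations
$Y_jX_j^{-1}$ all have the same sign, and that they are even if $p$ is even.
Then there is a word $\omega$ of length $O(r\ell^2s^3)$ with $F_\omega(X_j)=Y_j$
for all $j$.
\end{lemma}

\begin{proof}
Since $3(2\ell+2)\le s$, there is a regular family whose marked letters are
marked in neither of the given families, and whose $j$th table has the sign of
$X_j$. Passing through it, we may assume that $(X_j)$ and $(Y_j)$ have disjoint
sets of marked letters. Let $a,a'$ be the letters at $0,u$ in the $Y_j$. The
word is built in five steps.
\begin{enumerate}
\item By Lemma~\ref{lem:diag}, move the labels of $(X_j)$ off the positions $-u$
and $2u$.
\item Apply Lemma~\ref{lem:single} to each table in turn. In the $j$th table put
$a$ at $-u$ and $a'$ at $2u$. Put each label $c$ of $(Y_j)$ at $\iota(Y_j(c))$,
where $\iota$ is one fixed injection of the label positions of $(Y_j)$ into
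$\Omega'\setminus\{-u,2u\}$. An even permutation can do this, because
$|\Omega'|\ge2\ell+4$.
\item Apply $L_{-1}$ and then $U_1$ to all the tables. In terms of numbers, the
first move sends $-1$ to $0$ and fixes $1$ and $2$. The second sends $2$ to $1$
and fixes $0$. Only control letters are read, and at each moment these are
common to all the tables. Afterwards $a$ is at $0$ and $a'$ is at $u$.
\item So far all the tables have been multiplied by permutations of one common
sign, and by even ones if $p$ is even. Hence either every table has the sign of
its target, or $p$ is odd and none has. In the second case apply the admissible
move $U_2=t_2$, which is odd.
\item By Lemma~\ref{lem:diag}, bring the labels of $(Y_j)$ to their final
positions. The $j$th table now agrees with $Y_j$ on all the marked letters of
$(Y_j)$ and has the same sign. Finish with Lemma~\ref{lem:single}, using these
labels, once for each $j$. \qedhere
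\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pre}]
We construct tables $\pi_0=\id,\pi_1,\dots,\pi_r=\tau$ and a word $m$ with
$F_m(\pi_{j-1})=\pi_j$ for $1\le j\le r$. This gives $H_{p,r}(m)=\tau$.

\emph{Step 1: the intermediate tables.} Let $a=\tau^{-1}(0)$, $a'=\tau^{-1}(u)$
and $T=\{0,u,a,a'\}$. Let $\eta$ be the word given by Lemma~\ref{lem:escape} for
$T$, the table $\id$ and counter $0$. Let $K$ consist of the letters of $\eta$
and the control letters of $F_\eta(\id)$. Then $|K|\le6$ and
$K\cap T=\emptyset$.

Choose a set $\Lambda$ of $2\ell$ letters disjoint from $K\cup T$. Then choose a
set $\Lambda'$ of $2\ell$ letters such that both $\Lambda'$ and $\tau(\Lambda')$
are disjoint from $K\cup T\cup\Lambda$. At most $4\ell+20$ letters are excluded,
and $6\ell+20\le s$, so this is possible. Split each of the two sets into pairs.
Let $\lambda_0=\id,\lambda_1,\dots,\lambda_{r-1}$ be distinct products of swaps
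of the pairs of $\Lambda$. Let $\lambda'_1,\dots,\lambda'_r$ be distinct
products of swaps of the pairs of $\Lambda'$, with $\lambda'_r=\id$. For
$1\le j\le r-1$, let $\pi_j$ be an even table with
\[
 \pi_j=\lambda_j\ \text{ on }K\cup\Lambda,\qquad
 \pi_j=\tau\lambda'_j\ \text{ on }\{a,a'\}\cup\Lambda'.
\]
The two prescriptions have disjoint domains and disjoint ranges, and at least
two letters remain free to fix the sign. So $\pi_j$ exists.

The family $\mathcal Z=(\pi_1,\dots,\pi_r)$ is regular, with control letters
$a,a'$ and labels $\Lambda'$. The even tables $\pi_0,\dots,\pi_{r-1}$ agree on
$K$, so $\eta$ applies the same moves to all of them. Hence
$\mathcal A=(F_\eta(\pi_0),\dots,F_\eta(\pi_{r-1}))$ is regular, with labels
$\Lambda$, and its tables have a common sign.

\emph{Step 2: the chosen text.} Any $2\ell+2$ letters carry $r$ even
permutations $\kappa_1,\dots,\kappa_r$ of the following form: $\ell$ pairs are
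swapped according to $r$ distinct bit strings, and the last pair corrects the
sign. Pad $\mu$ with one of its own letters to a length divisible by $s$. Choose
the $2\ell+2$ letters among those absent from $\mu$, avoiding the control
letters of $\id$ and of $F_\mu(\id)$. This is possible because
$2\ell+6\le s/4$. By \eqref{eq:local}, the word $\mu$ carries the regular family
$\mathcal B=(\kappa_j)$ to the regular family
$\mathcal B'=(F_\mu(\id)\kappa_j)$. In each of these families the sign is
constant.

If $\tau$ is even, Lemma~\ref{lem:transfer} gives words $\omega_1$ from
$\mathcal A$ to $\mathcal B$ and $\omega_2$ from $\mathcal B'$ to $\mathcal Z$.
(When $p$ is even, all these tables are even.) Then $m=\eta\omega_1\mu\omega_2$
is the required message.

\emph{Step 3: odd digests.} Let $\tau$ be odd, so that $p$ is odd, $h=1$ and
$u=s/2-1$. The last table must change sign relative to the others. Let $P=\id$,
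and let $Q$ be the 3-cycle on $\{-1,-u,2\}$ with $Q(-1)=-u$. Both are even and
have the control letters $0,u$. Define a word $\zeta$ as follows.

Wait, and read the letter $u$ at a counter where its move is $t_{-1}=(-u,0)$.
The letter $-1$ is now at position $0$ in the table coming from $Q$, and at
position $-1$ in the table coming from $P$. Read this letter at the very next
counter $i$. The first table is unchanged. The second is multiplied by
$\sigma(i,-1)=(i-1,i)$, so the two signs are now opposite. Let $T'$ consist of
$-1,-u,2$ and the two letters moved by this transposition. The two tables agree
outside $T'$, and $|T'|\le5$. Complete $\zeta$ with the word of
Lemma~\ref{lem:escape} for $T'$, which applies the same moves to both tables.

Thus $F_\zeta(P)$ and $F_\zeta(Q)$ have opposite signs, agree outside $T'$, and
have the same control letters. Take permutations $\kappa_j$ as in Step~2, on
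$2\ell+2$ letters that avoid $T'$, the letters of $\zeta$ and these control
letters. At most $14$ letters are excluded. By \eqref{eq:local}, $\zeta$ carries
\[
 \mathcal C=(P\kappa_1,\dots,P\kappa_{r-1},Q\kappa_r)\quad\text{to}\quad
 \mathcal C'=(F_\zeta(P)\kappa_1,\dots,F_\zeta(P)\kappa_{r-1},F_\zeta(Q)\kappa_r).
\]
Both families are regular, and the tables of $\mathcal C$ are even. In
$\mathcal C'$, as in $\mathcal Z$, the first $r-1$ tables have one sign and the
last has the other. Lemma~\ref{lem:transfer} gives words $\omega_1$ from
$\mathcal A$ to $\mathcal B$, $\omega_2$ from $\mathcal B'$ to $\mathcal C$, and
$\omega_3$ from $\mathcal C'$ to $\mathcal Z$. Take
$m=\eta\omega_1\mu\omega_2\zeta\omega_3$.

Lemma~\ref{lem:transfer} is used at most three times, and $\eta$, $\zeta$ and
the padding have length $O(s)$. This gives the bound on $|m|$. Every choice
above is made by inspecting explicitly known tables, so the construction is
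deterministic and takes polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:col}]
If $p\ne s/2$, pad $\mu$ to a length divisible by $s$. A single table is a
regular family with $r=\ell=1$, so Lemma~\ref{lem:transfer} carries $F_\mu(\id)$
to $\id$.

Let $p=s/2$. We show that every move has order at most $s^2$. For odd $v$ this
follows from Lemma~\ref{lem:odd}. For even $v\ne0$, the number $d=v+1$ is
invertible, and the position $i+kd$ can be renamed $k$. The swaps become
$(k,k+e)$ for $0\le k<s/2$, where $e\equiv vd^{-1}$ and $2\le|e|\le s/2$. They
involve an interval of $s/2+|e|\le s$ integers, so there is no wrap-around. In
each class modulo $|e|$ they form a path with $J$ or $J+1$ edges, where
$J=\lfloor s/(2|e|)\rfloor$. The product along such a path is a single cycle.
The order of the move is thus at most $(J+1)(J+2)\le s^2$.

Any move can be applied to a known table with at most $s$ letters, by waiting
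for its counter and reading the letter at its position $v$. Undo the moves of
$\mu$ in reverse order, by applying each one fewer than $s^2$ times. Then wait
for counter $0$.
\end{proof}

\subsection{Security analysis of the protocol}

Consider the protocol with three repairs. The session key is delivered by an
ideal mechanism that reveals nothing to $\mathcal M$. Each key is used for one
message only. The digest travels over a channel that $\mathcal M$ cannot alter.
The forgery of \cite{Alvarez} and the key-reuse attacks of \cite{AMRP} then no
longer apply.

\begin{corollary}
The repaired protocol is forgeable in the following two ways.
\begin{enumerate}
\item[(a)] \emph{One chosen message.} Let $1\le p<s$ and let $r$ be arbitrary.
For any text $\mu$, after $\mathcal S$ authenticates one message chosen by
$\mathcal M$, the attacker can with certainty make $\mathcal R$ accept a
different message that begins with $\mu$.
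\item[(b)] \emph{One known message.} Let $p,r,\mu$ be as in
Theorem~\ref{thm:pre}, let $N$ be the length bound of that theorem, and let
$0<\varepsilon<1$. Suppose that $\mathcal S$ sends a uniformly random message of
length at least $N\lceil s\ln(Ns/\varepsilon)\rceil$, and that $\mathcal M$
knows it. With probability at least $1-\varepsilon$, the attacker can make
$\mathcal R$ accept a different message that contains $\mu$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $\mu'$ be any nonempty text. By Theorem~\ref{thm:col}, extend $\mu$ and
$\mu'$ to words $m'$ and $m''$ that both fix the table $\id$. The attacker has
$m'm''$ authenticated and deletes the counts that encrypt $m''$. The receiver
decrypts $m'$. Both $m'$ and $m'm''$ have digest $\id$.

(b) Let $m$ be the message sent, $n_1,n_2,\dots$ its counts, and $v_1,v_2,\dots$
the positions of its letters at the moments when they are read. As in
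\cite{AMRP}, $\mathcal M$ computes the $v_t$ and so learns that the orbit is in
subinterval $v_t$ after $n_1+\dots+n_t$ iterations. Each table is a bijection
determined by the earlier letters, so the $v_t$ are independent and uniform.
Take $N$ consecutive blocks of $B=\lceil s\ln(Ns/\varepsilon)\rceil$ of them.
The probability that some block misses some position is at most
$Ns(1-1/s)^B\le\varepsilon$.

Assume that no block does. By Theorem~\ref{thm:pre}, compute a message $m'$ of
length at most $N$ that contains $\mu$ and has the same digest as $m$. Let
$v'_1,v'_2,\dots$ be its sequence of positions. Choose $t_k$ in the $k$th block
with $v_{t_k}=v'_k$, put $t_0=0$, and replace the ciphertext by
\[
 n'_k=n_{t_{k-1}+1}+\dots+n_{t_k},\qquad 1\le k\le|m'|.
\]
The receiver's orbit stops at $v'_1,v'_2,\dots$, so it decrypts $m'$. This
message is shorter than $m$ and passes the digest check.
\end{proof}

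Part (b) uses the protocol as described in Section~2, where the counts have no
upper limit. An implementation that caps them may reject the sums $n'_k$. Such a
cap has no effect on part (a) or on either theorem.

\subsection{Efficiency analysis of the attacks}

For $s=256$ there are $256!\approx2^{1684}$ tables. An ideal hash of this size
would need about $2^{842}$ evaluations for a collision and about $2^{1684}$ for
a preimage. The attacks above involve no exhaustive search, and their output has
polynomial length. Theorem~\ref{thm:pre} covers every $p\le255$ except $128$,
and every $r\le2^{16}$. It allows any text from which $64$ byte values are
absent, and hence any ASCII text. Raising $r$ multiplies the bound on the length
only by $O(r\log^2(2r))$, while it multiplies the work of the honest parties by
$r$.

The messages produced are nevertheless long, since $s^3\approx1.7\times10^7$ and
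the constants have not been optimized. In Theorem~\ref{thm:pre} the chosen text
is surrounded by bytes that the attacker does not choose freely. For $p=128$,
collisions and forgery (a) are proved, but preimages are not.

\section{Conclusion}

More swaps and more runs do not make the look-up table hash secure. For every
$p$ not divisible by $s/2$ and every $r\le2^{s/16}$, its image is exactly the
symmetric group when $p$ is odd and the alternating group when $p$ is even, and
every digest can be inverted in polynomial time with a chosen text inside the
preimage. Chosen-prefix collisions can be computed for every $p<s$ and hold for
all $r$ simultaneously. Consequently, a sound key agreement, one-time keys and a
protected digest are together not enough to repair the scheme of \cite{Xiao}.
The encryption-hash algorithm itself has to be replaced.

\begin{thebibliography}{99}

\bibitem{Baptista} M.~S. Baptista, Cryptography with chaos, Phys. Lett. A 240
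(1998) 50--54.

\bibitem{Wong02} K.~W. Wong, A fast chaotic cryptographic scheme with dynamic
look-up table, Phys. Lett. A 298 (2002) 238--242.

\bibitem{Wong03} K.~W. Wong, A combined chaotic cryptographic and hashing
scheme, Phys. Lett. A 307 (2003) 292--298.

\bibitem{Xiao} D. Xiao, X. Liao, K.~W. Wong, An efficient entire chaos-based
scheme for deniable authentication, Chaos Solitons Fractals 23 (2005)
1327--1331.

\bibitem{Alvarez} G. Alvarez, Security problems with a chaos-based deniable
authentication scheme, arXiv:nlin/0412023 (2004).

\bibitem{AMRP} G. Alvarez, F. Montoya, M. Romera, G. Pastor, Cryptanalysis of
dynamic look-up table based chaotic cryptosystems, Phys. Lett. A 326 (2004)
211--218; arXiv:nlin/0311043.

\bibitem{Bergamo} P. Bergamo, P. D'Arco, A. De Santis, L. Kocarev, Security of
public-key cryptosystems based on Chebyshev polynomials, IEEE Trans. Circuits
Syst. I 52 (2005) 1382--1393; arXiv:cs/0411030.

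\bibitem{CK} K.~Y. Cheong, T. Koshiba, More on security of public-key
cryptosystems based on Chebyshev polynomials, IEEE Trans. Circuits Syst. II 54
(2007) 795--799.

\bibitem{ABDK} E. Andreeva, C. Bouillaguet, O. Dunkelman, J. Kelsey, Herding,
second preimage and Trojan message attacks beyond Merkle--Damg{\aa}rd, in:
Selected Areas in Cryptography (SAC 2009), Springer, 2009.

\bibitem{IP} S. Indesteege, B. Preneel, Collisions for RC4-Hash, in: Information
Security (ISC 2008), Springer, 2008.

\bibitem{WMLL} K.~W. Wong, K.~P. Man, S. Li, X. Liao, A more secure chaotic
cryptographic scheme based on the dynamic look-up table, Circuits Syst. Signal
Process. 24 (2005) 571--584.

\bibitem{XLW06} D. Xiao, X. Liao, K.~W. Wong, Improving the security of a
dynamic look-up table based chaotic cryptosystem, IEEE Trans. Circuits Syst. II
53 (2006) 502--506.

\bibitem{Barrington} D.~A. Barrington, Bounded-width polynomial-size branching
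programs recognize exactly those languages in $NC^1$, J. Comput. Syst. Sci. 38
(1989) 150--164.

\end{thebibliography}

\end{document}
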